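\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Compatible Euler tours in graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be sufficiently large. We show that every Eulerian graph of minimum degree at least $2k$ has $2k-2$ pairwise compatible Euler tours, as conjectured by Jackson. We also show that every Eulerian digraph of minimum indegree at least $k$ has $k-1$ such tours, one more than conjectured by Fleischner and Jackson. Both bounds are sharp. It follows that every de Bruijn digraph on $k$ symbols has $k-1$ arc-disjoint Hamilton cycles, as conjectured by Bond and Iv\'anyi.
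\end{abstract}

\section{Introduction}\label{s:intro}

All graphs and digraphs in this paper are finite, and we write $[n]$ for $\{1,\dots,n\}$. The graphs and digraphs whose Euler tours we study may have loops and parallel edges.

Each time that an Euler tour visits a vertex $v$, it arrives along one half-edge and leaves along another. The unordered pair formed by these half-edges is a \emph{transition} of the tour at $v$. Two Euler tours are \emph{compatible} if they have no transition in common. Jackson~\cite{Jac87} conjectured that every Eulerian graph of minimum degree at least $2k$ has $2k-2$ pairwise compatible Euler tours. Fleischner and Jackson~\cite{FJ} conjectured that every Eulerian digraph of minimum indegree at least $k$ has $k-2$ pairwise compatible directed Euler tours. We prove both conjectures for all but finitely many $k$, the second in a stronger form.

\begin{thm}\label{t:main}
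There is a constant $k_0$ such that the following hold for every $k\ge k_0$.
\begin{itemize}
\item[(i)] Every Eulerian graph of minimum degree at least $2k$ has $2k-2$ pairwise compatible Euler tours.
\item[(ii)] Every Eulerian digraph of minimum indegree at least $k$ has $k-1$ pairwise compatible directed Euler tours.
\end{itemize}
\end{thm}

Neither bound can be increased, and there is no restriction on the number of vertices. Our constant $k_0$ is very large, and we do not settle the conjectures for $k<k_0$.

The \emph{de Bruijn digraph} $B(k,\ell)$ has as its vertices the words of length $\ell$ on $k$ symbols. For each word of length $\ell+1$ it has an arc from the first $\ell$ letters to the last $\ell$ letters. The next result proves a conjecture of Bond and Iv\'anyi~\cite{BI} for all large alphabets and all word lengths.

\begin{cor}\label{c:db}
If $k\ge k_0$ and $\ell\ge1$, then the maximum number of pairwise arc-disjoint Hamilton cycles in $B(k,\ell)$ is $k-1$.
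\end{cor}

Earlier work is reviewed in \S\ref{s:back}, where we also describe our switchings and the results that we quote. Theorem~\ref{t:main} is proved in \S\ref{s:main}. In \S\ref{s:db} we show that it is sharp and deduce Corollary~\ref{c:db}.

\section{Background}\label{s:back}

The study of compatible Euler tours goes back to Kotzig~\cite{Kot}, whose work gives two compatible tours whenever the minimum degree is at least $4$. Fleischner, Hilton and Jackson~\cite{FHJ} verified Jackson's conjecture for graphs in which every block is a cycle. Heinrich and Verrall~\cite{HV} constructed $2k-1$ pairwise compatible tours of $K_{2k+1}$. The best general bounds that we know of are about half of the conjectured ones: Jackson and Wormald~\cite{JW} obtained $k$ tours in graphs of minimum degree $2k$, and Fleischner and Jackson~\cite{FJ} obtained $\lfloor k/2\rfloor$ tours in digraphs of minimum indegree $k$.

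For de Bruijn digraphs, Rowley and Bose~\cite{RB} found $k-1$ arc-disjoint Hamilton cycles when $k$ is a power of $2$. The general bound $\lfloor k/2\rfloor$ also appears in the work of Lin, Ward, Jain and Skiena~\cite{LWJS} on orthogonal de Bruijn sequences. The case $\ell=1$ asks for a Hamilton decomposition of the complete digraph, a problem that was completed by Tillson~\cite{Til}.

Our switchings resemble ones from the theory of random Latin squares. At a vertex of indegree $n$, the transitions of $n-1$ compatible directed tours form the rows of an $(n-1)\times n$ Latin rectangle. Each row, composed with a permutation that records the rest of its tour, must be a single cycle. In their study of subsquares, Allsop and Wanless~\cite[Lemma~3.3]{AW} split and merge the cycles of a row permutation by exchanging entries between two columns. Such an exchange forces changes in other rows. Their key observation is that a prescribed set of entries survives these changes if it has a suitable cycle structure. Related switchings were used in \cite{CGW,KPS}.

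We follow \cite{AW} in merging cycles by switching. In our construction, certain entries are prescribed so that two cycles of one row can be merged while the forced changes in other rows do no harm. We do this only for a small proportion of the rows, which then absorb whatever the other rows leave unused. This division of labour is the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, in the form used for Hamilton decompositions by K\"uhn and Osthus~\cite{KO}.

\medskip

The following terminology lets us treat graphs and digraphs together. From now on $\Omega$ denotes either $K_n$ with $n$ even, or $K_{n,n}$, and $V$ is its vertex set. We call the two sides of $K_{n,n}$ \emph{left} and \emph{right}. A set $Z\subseteq V$ is \emph{even} if $\Omega[Z]$ has a perfect matching. The \emph{order} of an even set is $\|Z\|=|Z|$ if $\Omega=K_n$, and $\|Z\|=|Z|/2$ if $\Omega=K_{n,n}$. Thus $\|V\|=n$ in both cases. We identify spanning subgraphs with their edge sets.

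Let $M$ and $N$ be perfect matchings of $\Omega[Z]$, and write $M(x)$ for the partner of $x$ in $M$. We regard $M\cup N$ as a $2$-regular multigraph, so a common edge gives a cycle of length $2$. If $M\cup N$ is a single cycle, then $N$ is a \emph{mate} of $M$.

Let $F\subseteq\Omega$ and let $e,f$ be disjoint edges of $\Omega$. We say that $f$ is an \emph{$F$-pivot} for $e$ if two edges of $F$ form a $4$-cycle with $e$ and $f$. If $e,f\in N$, then \emph{switching} $e$ and $f$ means replacing them in $N$ by those two edges. When $e$ and $f$ lie on different cycles of $M\cup N$, the switch merges these cycles. When they lie on the same cycle, the result is either one cycle, or two cycles that each contain one of the new edges.

We also need a switch that involves three matchings, which we think of as colours $i,j,j'$. A \emph{gadget} has seven vertices $x_1,x_2,x_3,x_4,y_1,y_2,y_3$ and eight edges, coloured as on the left of Figure~\ref{f:gadget}. \emph{Switching the gadget} recolours the same eight edges as on the right. Each colour covers the same vertices before and after.

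\begin{figure}[ht]
\[
\begin{array}{c|cccc}
 &x_1&x_2&x_3&x_4\\ \hline
i&y_1&y_2&\cdot&\cdot\\
j&y_2&\cdot&y_3&y_1\\
j'&\cdot&y_1&y_2&y_3
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|cccc}
 &x_1&x_2&x_3&x_4\\ \hline
i&y_2&y_1&\cdot&\cdot\\
j&y_1&\cdot&y_2&y_3\\
j'&\cdot&y_2&y_3&y_1
\end{array}
\]
\caption{\label{f:gadget}Switching a gadget. An entry $y$ in column $x$ means that the edge $xy$ has the colour of that row.}
\end{figure}

In colour $i$ this is a switch of two edges. In colours $j$ and $j'$ it has the following effect on paths that pass through the three edges in the order shown, where $P$ and $Q$ are subpaths:
\begin{equation}\label{e:neutral}
\begin{aligned}
j:&\quad x_1y_2\,P\,x_4y_1\,Q\,x_3y_3\ \longrightarrow\ x_1y_1\,Q\,x_3y_2\,P\,x_4y_3,\\
j':&\quad x_2y_1\,P\,x_3y_2\,Q\,x_4y_3\ \longrightarrow\ x_2y_2\,Q\,x_4y_1\,P\,x_3y_3.
\end{aligned}
\end{equation}
Each path is replaced by a path with the same ends and the same vertex set.

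\medskip

We quote three results. The first is due to Haxell~\cite{Hax}.

\begin{thm}\label{t:hax}
Suppose that a graph has maximum degree at most $\Delta$, where $\Delta>0$, and that its vertices are partitioned into classes of size at least $2\Delta$. Then it has an independent set that meets every class.
\end{thm}

The second is a special case of a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}.

\begin{thm}\label{t:egj}
There is $\varepsilon>0$ such that the following holds for all large $\Delta$. Let $\mathcal H$ be a $3$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\exp(\Delta^{\varepsilon^2})$ edges, in which any two vertices share at most one edge. Let $\mathcal F$ be a family of at most $\exp(\Delta^{\varepsilon^2})$ sets of edges, each of size at least $\Delta^{3/2}$. Then $\mathcal H$ has a matching that contains $(1\pm\Delta^{-\varepsilon})|F|/\Delta$ edges of each $F\in\mathcal F$.
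\end{thm}

The third is a special case of Keevash's theorem on generalised partite decompositions~\cite[Theorem~3.2]{Kee}.

\begin{thm}\label{t:kee}
There is $c>0$ such that the following holds for all large $n$. Let $F\subseteq\Omega$ have minimum degree at least $(1-c)n$. Let $Z_1,\dots,Z_D$ be even sets of order at least $(1-c)n$, where $D\le n$, and suppose that each vertex $x$ lies in exactly $\deg_F(x)$ of them. Then $F$ can be partitioned into matchings $N_1,\dots,N_D$ such that $N_i$ has vertex set $Z_i$.
\end{thm}

To obtain this form, add to $F$ a new vertex joined to $Z_i$ for each $i\in[D]$. We seek a decomposition of the resulting graph into triangles that each contain one new vertex. Keevash's divisibility conditions say that each old vertex has equally many old and new neighbours, and that each $Z_i$ is even. His typicality condition holds with error $O(c)$, because each vertex misses only $O(cn)$ of its possible neighbours.

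\section{Proof of main theorem}\label{s:main}

Most of this section is devoted to the following statement, which deals with the transitions at a single vertex.

\begin{thm}\label{t:local}
Let $n$ be sufficiently large, and let $d=n-2$ if $\Omega=K_n$ and $d=n-1$ if $\Omega=K_{n,n}$. Then any perfect matchings $M_1,\dots,M_d$ of $\Omega$, not necessarily distinct, have pairwise disjoint mates $N_1,\dots,N_d$ in $\Omega$.
\end{thm}

In \S\ref{ss:most} we find mates when there are edges to spare. In \S\ref{ss:all} we use gadgets to prove Theorem~\ref{t:local}, and in \S\ref{ss:tours} we return to Euler tours. Asymptotic notation refers to $n\to\infty$. Whenever we fix an outcome of a random choice, the stated estimates follow from the bounded differences inequality, or Hoeffding's inequality for sampling without replacement, together with a union bound over polynomially many events.

\subsection{Finding mates when there are edges to spare}\label{ss:most}

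Our first lemma finds one mate.

\begin{lem}\label{l:one}
Let $Z_1,\dots,Z_q$ be disjoint even sets of order at least $10$, with union $Z$. Let $F\subseteq\Omega[Z_1]\cup\dots\cup\Omega[Z_q]$, and suppose that each vertex of each $Z_r$ is incident with at most $\|Z_r\|/20$ edges of $\Omega[Z_r]\setminus F$. Let $M$ be a perfect matching of $\Omega[Z]$ with an edge between $Z_r$ and $Z_{r+1}$ for every $r<q$. Then $F$ contains a mate of $M$.
\end{lem}

\begin{proof}
By the theorem of Dirac or Hall, $F$ contains a perfect matching $N$ of $Z$. Choose $N$ so that $M\cup N$ has as few cycles as possible, and suppose that it has more than one. The hypothesis on $M$ implies that some $Z_r$ meets two cycles. Hence $Z_r$ contains edges $e,e'\in N$ on different cycles.

At least $\|Z_r\|/2$ edges of $N$ lie in $Z_r$, and all but at most $2+4\|Z_r\|/20$ of them are $F$-pivots for both $e$ and $e'$. Let $f$ be such a common pivot. One of $e,e'$ is not on the cycle containing $f$. Switching it with $f$ reduces the number of cycles, a contradiction.
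\end{proof}

The same merging argument, applied after Theorem~\ref{t:egj}, uses up almost all of a nearly regular graph.

\begin{lem}\label{l:most}
For every $\delta\in(0,1/100)$ there is $\eta>0$ such that the following holds for all large $n$. Let $m\ge0.95n$ and let $H\subseteq\Omega$ have every degree within $\eta n$ of $m+\delta n$. Then any perfect matchings $M_1,\dots,M_m$ of $\Omega$ have pairwise disjoint mates in $H$.
\end{lem}

\begin{proof}
Take $\eta$ small in terms of $\delta$. Constants implied by $O(\cdot)$ in this proof are absolute.

Put each edge of $H$ into a graph $J$ independently with probability $\delta$, and let $H'=H\setminus J$. Let $\Lambda=(1-\delta)(m+\delta n)$. Since $m+\delta n\le n+\eta n$, we have $\Lambda\ge m-\eta n$. Consider disjoint edges $xy$ and $x'y'$ of $\Omega$, with $x,x'$ on the same side in the bipartite case. There are at least $0.7n^2$ ordered pairs $(u,v)$ of other vertices with $uv,xv,x'v,uy,uy'\in H$. We may therefore fix $J$ so that every degree of $H'$ is within $2\eta n$ of $\Lambda$, and any two disjoint edges of $\Omega$ have at least $\delta^4n^2/4$ common $J$-pivots in $H'$.

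Let $t=\lceil1/\eta\rceil$. For each $i$, give every edge of $M_i$ a uniformly random label from $[t]$ and a direction. The direction is from right to left if $\Omega=K_{n,n}$, and is uniformly random otherwise. All choices are independent. An edge of $H'$ is \emph{$i$-allowed} if, for some $\ell$, it joins the head of an edge of $M_i$ with label $\ell$ to the tail of an edge of $M_i$ with label $\ell+1$. If $P$ is a matching of $i$-allowed edges, then $M_i\cup P$ has no cycle, since the labels would increase all the way around it.

Put $\theta=1/t$ if $\Omega=K_{n,n}$, and $\theta=1/(2t)$ otherwise. An edge of $H'\setminus M_i$ is $i$-allowed with probability $\theta(1-1/t)$. Given the label and direction of the edge of $M_i$ at one of its ends, the probability is at most $\theta$.

Form a hypergraph $\mathcal H$ on $H'\cup([m]\times V)$, with an edge $\{xy,(i,x),(i,y)\}$ whenever $xy$ is $i$-allowed. Any two vertices of $\mathcal H$ share at most one edge. We may fix the labels and directions so that $\mathcal H$ has maximum degree at most $\Delta=\theta(\Lambda+3\eta n)$ and the following hold.
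\begin{itemize}
\item For each $i$ there are at least $(1-O(\eta))\Delta|V|/2$ edges that are $i$-allowed.
\item For each $x\in V$ there are at least $(1-O(\eta))\Delta m$ pairs $(i,y)$ such that $xy$ is $i$-allowed.
\item For each $i$, any two disjoint edges of $\Omega$ have at least $\theta\delta^4n^2/5$ common $J$-pivots that are $i$-allowed.
\end{itemize}
Apply Theorem~\ref{t:egj} to the corresponding sets of edges of $\mathcal H$. We obtain pairwise disjoint matchings $P_1,\dots,P_m\subseteq H'$ such that no $M_i\cup P_i$ has a cycle, and
\begin{itemize}
\item[(a)] each $P_i$ misses $O(\eta n)$ vertices;
\item[(b)] each vertex is missed by $O(\eta n)$ of the $P_i$;
\item[(c)] any two disjoint edges of $\Omega$ have at least $\delta^4n/10$ common $J$-pivots in each $P_i$.
\end{itemize}

We turn the $P_i$ into mates one at a time, by switches that use each edge of $J$ at most once. Close each path of $M_i\cup P_i$ into a cycle by adding a \emph{virtual} edge between its ends. Every cycle now has exactly one virtual edge. While there is more than one cycle, take two virtual edges and a common $J$-pivot $f$ for them among the remaining edges of $P_i$. Switch $f$ with whichever of the two is not on its cycle, choosing either if both qualify. This merges two cycles, and every cycle still has exactly one virtual edge.

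When one cycle remains, switch its virtual edge with a $J$-pivot from $P_i$. If this creates two cycles, then the two new edges lie on different cycles. In that case use them in place of the two virtual edges in one further merging step. The result is a mate of $M_i$ with no virtual edge.

It remains to show that suitable pivots always exist. Call a vertex \emph{tired} once it has been an end of a chosen pivot $\lceil\sqrt\eta\,n\rceil$ times, and never choose a pivot with a tired end. By (a) there are $O(\eta n^2)$ switches in all, so $O(\sqrt\eta\,n)$ vertices become tired. Each occurrence of a vertex as an end of a virtual edge or of a pivot uses at most two edges of $J$ at that vertex. By (b), only $O(\sqrt\eta\,n)$ edges of $J$ are ever used at any vertex. So at each step only $O(\sqrt\eta\,n)$ of the pivots in (c) have already been removed, have a tired end, or need a used edge of $J$. This is less than $\delta^4n/10$, as required.
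\end{proof}

\subsection{Finding all of the mates}\label{ss:all}

We first outline the proof of Theorem~\ref{t:local}. We set aside one perfect matching and colour the other edges with the colours in $[d]$. At any time $N_i$ denotes the set of edges of colour $i$, which is always a matching. The vertices are divided into a bounded number of blocks, and the colours are of three kinds. The \emph{ordinary} colours are handled by Lemma~\ref{l:most}. The \emph{cleaning} colours use up the remaining edges between blocks. The \emph{absorbing} colours use up the remaining edges inside blocks, by Theorem~\ref{t:kee}. That theorem gives no control over cycles. We therefore equip the absorbing colours in advance with gadgets that can merge their cycles, however those cycles turn out.

\begin{proof}[Proof of Theorem~\ref{t:local}]
Choose constants $\gamma,K,\rho,\delta$ in this order. Here $\gamma>0$ is small, $K$ is an integer that is large in terms of $\gamma$, and each of $\rho,\delta>0$ is small in terms of the constants before it. Let $n$ be large in terms of all four, and put
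\begin{equation}\label{e:par}
q=100K,\qquad b=n/q,\qquad s=\lfloor\gamma b\rfloor,\qquad D=\lfloor b-s+\rho(n-b)+\delta n\rfloor .
\end{equation}
Then $(1-\gamma)b\le D\le b-2$ and $KD\le n/100$.

\medskip\noindent\emph{Stage 1: blocks and colours.}
For a pair of vertices $xy$, let its \emph{weight} $w(xy)$ be the proportion of $i\in[d]$ with $xy\in M_i$. Write $w(x,U)=\sum_{y\in U}w(xy)$, so that $w(x,V)=1$. The pairs of weight greater than $1/2$ form a matching of $\Omega$. Extend it to a perfect matching $S$, and let $\Gamma=\Omega\setminus S$. This is the $d$-regular graph that we will colour. A pair is \emph{heavy} if its weight exceeds $\rho$, and \emph{light} otherwise. Each vertex is in at most $1/\rho$ heavy pairs.

Partition $V$ into even sets $B_1,\dots,B_q$, called \emph{blocks}, each of order within $2$ of $b$. Collect them into \emph{groups} $U_1,\dots,U_K$, each the union of $100$ blocks. Do this so as to minimise the total weight of the pairs inside groups. We claim that
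\begin{equation}\label{e:weight}
w(x,U_g)\le\gamma\qquad\text{for all }g\in[K]\text{ and }x\in U_g.
\end{equation}
Suppose that this fails for $x\in U_g$. Fewer than $2/\gamma$ groups $U$ have $w(x,U)>\gamma/2$, and at most $2|U_g|/\gamma$ vertices $y$ have $w(y,U_g)>\gamma/2$. As $K$ is large, there is a vertex $y$ in some other group $U$ with $w(x,U)\le\gamma/2$ and $w(y,U_g)\le\gamma/2$. In the bipartite case we can take $y$ on the same side as $x$. Exchanging $x$ and $y$ reduces the total weight, which proves the claim.

Call a set of edges \emph{balanced} if each block contains an even number of their ends, when $\Omega=K_n$, or equally many of their left and right ends, when $\Omega=K_{n,n}$. Perfect matchings, the graph $\Gamma$, and edges inside blocks are all balanced. Disjoint unions of balanced sets are balanced, and so is the complement of one balanced set in another.

Choose a set $X$ of $s$ cleaning colours uniformly at random. We may assume that
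\begin{equation}\label{e:X}
|\{i\in X:xy\in M_i\}|\le(w(xy)+\rho)s\qquad\text{for every pair }xy.
\end{equation}
Next choose disjoint sets $W_1,\dots,W_K\subseteq[d]\setminus X$, each of $D$ absorbing colours, as follows. Say that $x\in U_g$ is \emph{internal} for $i$ if $M_i(x)\in U_g$. By \eqref{e:weight} and Markov's inequality, at least $d/2$ colours have at most $2\gamma|U_g|$ internal vertices in $U_g$. At least $d/3$ of them have not yet been chosen, and we take $W_g$ to be a random $D$-subset of these. By \eqref{e:weight}, we may assume that each $x\in U_g$ is internal for at most $4\gamma b$ colours of $W_g$. The remaining $m=d-KD-s$ colours are ordinary.

\medskip\noindent\emph{Stage 2: preparing the cleaning colours.}
For each $i\in X$ and each $r<q$, we choose $x\in B_r$ and $y\in B_{r+1}$ and give colour $i$ to two uncoloured edges of $\Gamma$. One is $M_i(x)M_i(y)$, and the other is chosen so that the two form a balanced set. The $4(q-1)$ ends of the edges of colour $i$ are to be distinct, with no two of them joined by an edge of $M_i$. We say that these ends and their partners in $M_i$ are \emph{reserved} for $i$. We also require that no vertex is reserved for more than $\sqrt n$ colours.

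These choices can be made greedily. There are at most $8qs\le8n$ reservations in all, so only $O(\sqrt n)$ vertices reach the limit. Each end is thus chosen from at least $b-2$ candidates, of which $O(\sqrt n)$ are excluded.

Now let $J$ contain each light uncoloured edge of $\Gamma$ between different blocks, independently with probability $\rho$. We may assume that every vertex has $\rho b+o(n)$ neighbours in $J$ in each block other than its own. The edges of $J$ stay uncoloured until Stage 5.

\medskip\noindent\emph{Stage 3: preparing the absorbing colours.}
Constants implied by $O(\cdot)$ in this stage are absolute. Let $i\in W_g$. For each edge of $M_i$ inside $U_g$, select one end $x$ and give colour $i$ to an uncoloured edge $xy\in\Gamma$ inside the block of $x$. We choose $y$ so that it is not internal for $i$, is not yet covered by $N_i$, and has played the role of $y$ fewer than $\sqrt\gamma\,b$ times so far.

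Each colour of $W_g$ needs $O(\gamma b)$ such edges, so $O(\sqrt\gamma\,b)$ vertices of any block reach this limit. Each vertex is incident with at most $2\sqrt\gamma\,b$ of these edges over all colours. Hence only $O(\sqrt\gamma\,b)$ choices for $y$ are ever excluded, and the procedure succeeds.

Let $Z_i$ be the set of vertices of $U_g$ that are not covered by $N_i$. It meets each block of $U_g$ in an even set of order $b-O(\gamma b)$. Every component of $M_i\cup N_i$ that meets $U_g$ is now a path of length $1$ or $3$, with one end in $Z_i$ and the other outside $U_g$. Put $z_i=|Z_i|/2$, and note that $z_i=O(n/K)$.

For the rest of this stage, an edge of $\Gamma$ is \emph{available} if it is uncoloured, joins different blocks and is not in $J$. Since $KD\le n/100$, at all times each vertex is incident with at most $n/50$ edges of $\Omega$ that are not available. A vertex is \emph{fresh} for $i\in W_g$ if its component in $M_i\cup N_i$ is a single edge outside $U_g$. Until the last join described below, only $O(n/K)$ vertices fail to be fresh for $i$.

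Arrange the absorbing colours in a cyclic order. For each absorbing colour $i$, let $j,j'$ be the next two colours, and place $z_i-1$ gadgets with colours $i,j,j'$ on available edges. We say that these gadgets \emph{belong} to $i$, and that $j$ and $j'$ \emph{assist} in them. The seven vertices of a new gadget are to be fresh for all three colours, with no two of them joined by an edge of $M_i\cup M_j\cup M_{j'}$. In the bipartite case $x_1,\dots,x_4$ are on the left. The vertices can be chosen greedily, since each has at most three neighbours in the gadget. Each gadget edge of colour $i$ is then the middle edge of a path of length $3$ that is a component of $M_i\cup N_i$.

Once all gadgets are in place, we process each absorbing colour $i\in W_g$ in turn. We join the components of $M_i\cup N_i$ into $z_i$ paths, called \emph{strands}, with the following properties.
\begin{itemize}
\item[(A)] The strands partition $V$, and their ends are the vertices of $Z_i$.
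\item[(B)] The $r$-th gadget belonging to $i$ has one edge of colour $i$ on strand $r$ and the other on strand $r+1$.
\item[(C)] For each gadget in which $i$ assists, its three edges of colour $i$ occur on strand $1$ as in \eqref{e:neutral}, with no other gadget edge between them.
\end{itemize}
To do this, split $Z_i$ into $z_i$ pairs, each with one vertex on either side in the bipartite case. For each pair, list the existing paths that its strand is to traverse. The list begins and ends with the paths that contain the two vertices of the pair. Between them come the paths through gadget edges that are required by (B) and (C), with each gadget edge traversed from its $x$-vertex to its $y$-vertex. In the bipartite case we start each strand on the right, so that every listed path runs from right to left.

Suppose that a listed path ends at $u$ and the next starts at $v$. Choose an edge $aa'\in M_i$ with fresh ends such that $ua$ and $a'v$ are available, and give these two edges colour $i$. This is possible because at least $n/2-O(n/K)$ edges of $M_i$ have fresh ends, and at most $2n/50$ of them are unsuitable.

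We make every join in this way except the last. For the last join, from $u$ to $v$ say, let $Z$ consist of $u$, $v$ and all the fresh vertices. Let $M$ consist of $uv$ and the edges of $M_i$ with fresh ends. As $\|Z\|\ge0.9n$, Lemma~\ref{l:one}, applied to the single set $Z$, gives a mate of $M$ made of available edges. Giving it colour $i$ joins $u$ to $v$ through all the fresh vertices. Now (A), (B) and (C) hold. Moreover $N_i$ covers every vertex outside $U_g$ by an edge between different blocks, and $N_i$ is balanced.

\medskip\noindent\emph{Stage 4: the ordinary colours.}
Let $H$ consist of the uncoloured edges of $\Gamma\setminus J$ between different blocks. By \eqref{e:par}, each degree of $H$ is
\[
d-b-\rho(n-b)-(K-1)D+o(n)=m+\delta n+o(n).
\]
Also $m\ge0.95n$. By Lemma~\ref{l:most}, we can choose disjoint mates in $H$ for all the ordinary colours. Let $H_0$ be the part of $H$ that remains uncoloured. It has maximum degree at most $2\delta n$, and so has at most $2\delta n^2$ edges.

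\medskip\noindent\emph{Stage 5: the cleaning colours.}
The uncoloured edges of $\Gamma$ between different blocks are those of $H_0\cup J$. This graph has maximum degree at most $2\rho n$. It is balanced, because it is obtained from $\Gamma$ by deleting balanced colour classes and edges inside blocks.

Call two edges \emph{independent} if they are disjoint and no heavy pair has one vertex in each. Any edge is independent of all but $O(n/\rho)$ others. A \emph{parcel} is a balanced set of at most $q$ pairwise independent edges of $H_0\cup J$, of which at most one is in $H_0$. We claim that $H_0\cup J$ can be partitioned into parcels.

The \emph{type} of an edge is the pair of blocks that contain its ends. This pair is unordered if $\Omega=K_n$, and is ordered from left to right if $\Omega=K_{n,n}$. An edge together with an edge of the reverse type forms a balanced set. There are $(1+o(1))\rho b^2$ edges of $J$ of each type, which is far more than $\delta n^2$. So we can first greedily pair each edge of $H_0$ with an independent edge of $J$ of the reverse type. The remaining edges of $J$ form a balanced set.

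If $\Omega=K_n$, then the types with an odd number of remaining edges form a graph on the blocks with all degrees even. If $\Omega=K_{n,n}$, give each type a multiplicity equal to the excess, if any, of its remaining edges over those of the reverse type. These multiplicities are at most $3\delta n^2$, and they define a digraph on the blocks with equal indegree and outdegree at each block. In either case, decompose this graph or digraph into cycles. For each cycle, greedily choose a parcel in $J$ with one edge of each type on the cycle.

At least $\rho b^2/2$ edges of each type still remain. Their number is even if $\Omega=K_n$, and equals the number of the reverse type if $\Omega=K_{n,n}$. By the theorem of Dirac or Hall, they can be split into independent pairs of mutually reverse types. This proves the claim.

We now assign a cleaning colour to each parcel. Say that $i\in X$ is \emph{suitable} for a parcel $T$ if no edge of $M_i$ joins two vertices of $T$, and no vertex of $T$ is reserved for $i$. There are at most $2q^2$ pairs of vertices in $T$. All are light, except possibly for one edge of $\Gamma$, which has weight at most $1/2$. By \eqref{e:X}, the number of suitable colours is at least
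\[
s-(1/2+\rho)s-4q^2\rho s-2q\sqrt n\ge s/3 .
\]
There are at most $2\rho n^2$ parcels. Divide them into at most $25\rho n^2/s$ bins, each of size at most $s/12$.

Form a graph on the pairs $(T,i)$ with $i$ suitable for $T$. For $T\ne T'$, join $(T,i)$ to $(T',i)$ if $T$ and $T'$ share a vertex, are joined by an edge of $M_i$, or lie in the same bin. The maximum degree is at most $8q\rho n+s/12\le s/6$. By Theorem~\ref{t:hax}, we can give each parcel a suitable colour so that no two of the chosen pairs are adjacent.

For each $i\in X$, the set $N_i$ is now a balanced matching, and no edge of $M_i$ joins two vertices that it covers. It covers at most $4q+50q\rho n^2/s\le\gamma b$ vertices. Thus $M_i\cup N_i$ consists of paths of length $1$ or $3$. Let $Z$ be the set of their ends, and let $M$ be the matching on $Z$ that pairs the two ends of each path. Each $Z\cap B_r$ is even and has order at least $(1-\gamma)b-2$. By Stage 2, $M$ has an edge between $B_r$ and $B_{r+1}$ for every $r<q$.

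We complete the cleaning colours one at a time. Throughout, each vertex is incident with at most
\[
1+\sqrt n+2\sqrt\gamma\,b+s\le3\sqrt\gamma\,b
\]
edges inside its block that are coloured or lie in $S$. So Lemma~\ref{l:one} gives a mate of $M$ made of uncoloured edges of $\Gamma$ inside blocks. Giving these edges colour $i$ makes $N_i$ a mate of $M_i$.

\medskip\noindent\emph{Stage 6: the absorbing colours.}
Every edge of $\Gamma$ between different blocks is now coloured. Let $B\subseteq U_g$ be a block, and let $F$ be the graph of uncoloured edges of $\Gamma$ inside $B$. Every colour outside $W_g$ covers all of $B$. Since $\Gamma$ is $d$-regular and there are $d$ colours, each $x\in B$ satisfies
\[
\deg_F(x)=|\{i\in W_g:x\in Z_i\}|\ge D-2\sqrt\gamma\,b .
\]
As $\gamma$ is small, Theorem~\ref{t:kee} applies within $\Omega[B]$ to $F$ and the sets $Z_i\cap B$ with $i\in W_g$. Applying it in every block completes the colouring, and every $N_i$ is now a perfect matching.

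Let $i$ be an absorbing colour. By (A), each cycle of $M_i\cup N_i$ is made of strands joined by edges from this stage. Form a multigraph whose vertices are these cycles. For each gadget belonging to $i$, add an edge between the cycles that contain its two edges of colour $i$. By (B) this multigraph is connected, and we select the gadgets of a spanning tree.

Finally, switch the selected gadgets of all absorbing colours. The gadgets are edge-disjoint, so the colour classes remain disjoint perfect matchings. The selected gadgets belonging to $i$ merge the cycles of $M_i\cup N_i$ into one, since each joins two cycles that have not yet been merged. By (C) and \eqref{e:neutral}, a gadget in which $i$ assists only replaces a subpath by another with the same ends and vertices. That subpath contains no edge of any other gadget in colour $i$, so the merging is unaffected. The ordinary and cleaning colours do not change. Hence $N_i$ is a mate of $M_i$ for every $i\in[d]$.
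\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:tours}

It remains to apply Theorem~\ref{t:local} at each vertex in turn.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $k_0$ so that Theorem~\ref{t:local} holds for all $n\ge k_0$. For (i), start with $2k-2$ copies of any Euler tour. Consider a vertex $v$ of degree $n\ge2k$, and let $\Omega=K_n$ have the half-edges at $v$ as its vertices. Cutting the $i$-th tour at each visit to $v$ gives $n/2$ trails. Pairing the first and last half-edges of each trail gives a perfect matching $M_i$ of $\Omega$. If $N_i$ is a mate of $M_i$, then rejoining the trails according to $N_i$ gives an Euler tour. Its transitions at $v$ are the edges of $N_i$, and its other transitions are unchanged.

Add arbitrary perfect matchings, if necessary, to bring the number of the $M_i$ up to $n-2$. Theorem~\ref{t:local} then provides pairwise disjoint mates, so the new tours share no transition at $v$. Once every vertex has been treated, the tours are pairwise compatible.

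For (ii), start with $k-1$ copies of a directed Euler tour. At a vertex of indegree $n\ge k$, let $\Omega=K_{n,n}$ have the incoming and outgoing half-arcs as its two sides. Each trail leaves along an outgoing half-arc and returns along an incoming one, so $M_i\subseteq\Omega$. A mate in $\Omega$ gives a directed Euler tour, and the same argument applies.
\end{proof}

\section{Sharpness and de Bruijn digraphs}\label{s:db}

Theorem~\ref{t:main} is sharp even for simple regular graphs. Take $k\ge2$ copies of $K_{2k+1}$, subdivide one edge in each, and identify the $k$ new vertices to form a vertex $v$. The resulting graph is connected and $2k$-regular. Let $e,e'$ be the two edges from $v$ into one of the copies. No Euler tour has $\{e,e'\}$ as a transition, since it would then be confined to that copy and $v$. So only $2k-2$ transitions at $v$ that contain $e$ are possible, and there are at most $2k-2$ pairwise compatible tours. In any Eulerian orientation, one of $e,e'$ enters $v$ and the other leaves it. The same reasoning then allows at most $k-1$ directed tours.

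\begin{proof}[Proof of Corollary~\ref{c:db}]
The digraph $B(k,\ell-1)$ is Eulerian with every indegree equal to $k$. When $\ell=1$ it is a single vertex with $k$ loops. Its arcs are the vertices of $B(k,\ell)$, and its possible transitions are the arcs of $B(k,\ell)$. Thus its Euler tours correspond to Hamilton cycles of $B(k,\ell)$, and compatible tours correspond to arc-disjoint cycles. Theorem~\ref{t:main}(ii) gives $k-1$ such cycles. There cannot be more, because one of the $k$ arcs leaving a constant word is a loop.
\end{proof}

Some lower bound on $k$ is needed in Theorem~\ref{t:main}(ii) and Corollary~\ref{c:db}, because the complete digraphs on $4$ and $6$ vertices have no Hamilton decomposition (see \cite{Til}). These examples do not contradict the conjectures of Jackson or of Fleischner and Jackson. To prove those conjectures for small $k$ one would need to replace our use of Theorems~\ref{t:egj} and~\ref{t:kee}, which apply only to large structures.

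\begin{thebibliography}{99}

\bibitem{AW} J.~Allsop and I.~M.~Wanless, Subsquares in random Latin rectangles, arXiv preprint (2024).

\bibitem{BI} J.~Bond and A.~Iv\'anyi, Modelling of interconnection networks using de Bruijn graphs, \emph{Third Conference of Program Designers}, Budapest (1987).

\bibitem{CGW} N.~J.~Cavenagh, C.~Greenhill and I.~M.~Wanless, The cycle structure of two rows in a random Latin square, \emph{Random Structures Algorithms} 33 (2008), 286--309.

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.

\bibitem{FHJ} H.~Fleischner, A.~J.~W.~Hilton and B.~Jackson, On the maximum number of pairwise compatible Euler cycles, \emph{J. Graph Theory} 14 (1990), 51--63.

\bibitem{FJ} H.~Fleischner and B.~Jackson, Compatible Euler tours in Eulerian digraphs, \emph{Cycles and Rays}, Kluwer (1990), 95--100.

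\bibitem{Hax} P.~E.~Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{HV} K.~Heinrich and H.~Verrall, A construction of a perfect set of Euler tours of $K_{2k+1}$, \emph{J. Combin. Des.} 5 (1997), 215--230.

\bibitem{Jac87} B.~Jackson, Compatible Euler tours for transition systems in Eulerian graphs, \emph{Discrete Math.} 66 (1987), 127--131.

\bibitem{JW} B.~Jackson and N.~C.~Wormald, Cycles containing matchings and pairwise compatible Euler tours, \emph{J. Graph Theory} 14 (1990), 127--138.

\bibitem{Kee} P.~Keevash, Coloured and directed designs, \emph{Building Bridges II}, Springer (2019). Numbering as in arXiv:1807.05770.

\bibitem{Kot} A.~Kotzig, Moves without forbidden transitions in a graph, \emph{Mat. \v{C}asopis} 18 (1968), 76--80.

\bibitem{KO} D.~K\"uhn and D.~Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} 237 (2013), 62--146.

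\bibitem{KPS} M.~Kwan, K.~Petrova and M.~Sawhney, Parities in random Latin squares, arXiv:2509.13125.

\bibitem{LWJS} Y.-L.~Lin, C.~Ward, B.~Jain and S.~Skiena, Constructing orthogonal de Bruijn sequences, \emph{Algorithms and Data Structures}, Lecture Notes in Comput. Sci. 6844 (2011), 595--606.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{RB} R.~Rowley and B.~Bose, On the number of arc-disjoint Hamiltonian circuits in the de Bruijn graph, \emph{Parallel Process. Lett.} 3 (1993), 375--380.

\bibitem{Til} T.~W.~Tillson, A Hamiltonian decomposition of $K^*_{2m}$, $2m\ge8$, \emph{J. Combin. Theory Ser. B} 29 (1980), 68--74.

\end{thebibliography}

\end{document}
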